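\documentclass[final,3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\so}{\mathring{\sigma}}
\journal{arXiv}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the sphere theorems for Lagrangian and Legendrian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the differentiable sphere theorem of J.~Sun and L.~Sun for Lagrangian submanifolds in K\"ahler manifolds. The mean curvature is split off by an exact identity, and the remaining extrinsic term is a sum of squares. We also give short proofs of their two topological sphere theorems and of the Legendrian versions of all three, with the same constants.
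\end{abstract}

\maketitle

\section{Introduction}

\noindent Lagrangian submanifolds are basic objects of symplectic and calibrated geometry (\cite{HL}). Recall that a submanifold $M^n$ of a K\"ahler manifold $(N^{2n},J)$ is {\it Lagrangian} if $J$ exchanges its tangent and normal spaces. Its second fundamental form ${\bf B}$ is then equivalent to a symmetric cubic form $\sigma$. One consequence is the inequality $|{\bf B}|^2\geq\frac{3}{n+2}|{\bf H}|^2$ for ${\bf H}=\tr{\bf B}$, in which the Whitney sphere in ${\mathbb C}^n$ gives equality (\cite{BCM,Chen}).

Li--Wang (\cite{LW}) showed that in complex space forms of nonnegative curvature, a closed Lagrangian submanifold close enough to equality is diffeomorphic to a spherical space form. Sun--Sun (\cite{SS}) then obtained three sphere theorems in arbitrary K\"ahler manifolds. The purpose of this paper is to prove these theorems more simply.

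Let $R$ and $K$ be the curvature tensors of $M$ and $N$, and let $R_M$ be the scalar curvature of $M$. Following Gu--Xu (\cite{GX}), write $Ric^{[k]}_{\min}$ for the least value of $\sum_{i=1}^kRic(e_i,e_i)$ over orthonormal $k$-frames at a point. Let $\tilde K_{\min}$ and $\tilde K_{\max}$ be the extreme holomorphic sectional curvatures of $N$ at that point, and put
\begin{equation}\label{e-kappa}
\kappa:=\tfrac14\left(3\tilde K_{\max}-2\tilde K_{\min}\right).
\end{equation}
The main theorem is the following.

\vspace{.1in}

\noindent\textbf{Theorem A} (\cite{SS})\textbf{:} {\it Let $M^n$, $n\geq4$, be a closed simply connected Lagrangian submanifold of a K\"ahler manifold. Suppose that
\begin{equation}\label{e-A}
\frac{Ric^{[2]}_{\min}}{2}\geq\frac{n-3}{n-2}\left(n\kappa+\frac{|{\bf H}|^2}{n+2}\right)
\end{equation}
everywhere, with strict inequality somewhere. Then $M$ is diffeomorphic to ${\mathbb S}^n$.}

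\vspace{.1in}

It has two topological companions. Set $\eta(4)=\frac14$, and $\eta(n)=\frac{3n-7}{3n+2}$ for $n\geq5$.

\vspace{.1in}

\noindent\textbf{Theorem B} (\cite{SS})\textbf{:} {\it Let $M^n$, $n\geq4$, be a closed simply connected Lagrangian submanifold of a K\"ahler manifold. Suppose that
\begin{equation}\label{e-B}
R_M\geq(n-3)(n+2)\kappa+\eta(n)|{\bf H}|^2
\end{equation}
everywhere, with strict inequality somewhere. Then $M$ is homeomorphic to ${\mathbb S}^n$.}

\vspace{.1in}

\noindent\textbf{Theorem C} (\cite{SS})\textbf{:} {\it Theorem B remains true when \eqref{e-B} is replaced by
\begin{equation}\label{e-C}
Ric^{[4]}_{\min}\geq(4n-10)\kappa+\frac{n-3}{3n-8}|{\bf H}|^2.
\end{equation}}

\vspace{.1in}

As in \cite{SS}, Theorem A is proved by verifying the curvature condition of Brendle--Schoen, so the work lies in a pointwise inequality. In \cite{SS} this is obtained by expanding in the components of $\sigma$ and applying a chain of weighted quadratic estimates with a free parameter. We replace that computation by two observations.
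\begin{itemize}
\item Replacing $\sigma$ by its trace-free part $\so$ changes the curvature only by a Kulkarni--Nomizu product $h\wedge g$. The inequality we need sees only $\tr h$, which is a multiple of $|{\bf H}|^2$.
\item For a trace-free second fundamental form, the sectional curvatures between a complex subspace and its orthogonal complement add up to minus a sum of squares.
\end{itemize}
No estimate of individual components of $\sigma$ and no optimization remain. We also finish with the strong maximum principle for the Ricci flow. This avoids the classification of weakly pinched manifolds and the results of Aubin, Micallef--Wang and Seshadri used in \cite{SS}. Theorems B and C, which have separate component computations in \cite{SS}, both follow here from one inequality, \eqref{e-key}.

Several ingredients come from earlier work. Complex planes are used as in Micallef--Moore (\cite{MM}) and Ni--Wolfson (\cite{NW}), and Cui--Sun (\cite{CS}) used complex frames to prove sphere theorems for general submanifolds. The ambient curvature is handled by Berger's polarization argument (\cite{Be,Kar}), essentially as in \cite{CS,SS}. The decomposition of $\sigma$ is classical. The component formula behind Lemma \ref{l-split} appears in \cite{SS}, as do the weights used in Proposition \ref{p-A}. Recently Cui--Sun (\cite{CS2}) improved Theorem B for $n\geq6$ in $\mathbb{CP}^n$, and its Legendrian version in the unit sphere, using stable currents. They too split $\sigma$ into blocks along a subspace, as we do in Proposition \ref{p-BC}. Their results do not give Theorem A or treat general K\"ahler manifolds.

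Section 2 fixes notation and states the results we quote. Section 3 contains the algebra. Section 4 proves Theorems A, B and C, and Section 5 treats Legendrian submanifolds.

\section{Preliminaries}

Let $(E,g=\langle\cdot,\cdot\rangle)$ be a Euclidean space of dimension $n\geq4$. We extend all tensors complex multilinearly and write $|u|^2=\langle u,\bar u\rangle$. For an algebraic curvature tensor $T$, with Ricci tensor $Ric_T$ and scalar curvature $S_T$, put $T(u,v):=T(u,v,\bar u,\bar v)$. Traces can be computed in any unitary basis $\{u_j\}$ of $E\otimes{\mathbb C}$. For instance, $Ric_T(u,\bar u)=\sum_jT(u,u_j)$.

By a {\it plane} $\Pi$ we mean the complex span of a unitary pair
\begin{equation*}
z=a_1e_1+\sqrt{-1}\,a_2e_2,\qquad w=a_3e_3+\sqrt{-1}\,a_4e_4,
\end{equation*}
where $\{e_1,\dots,e_n\}$ is an orthonormal basis of $E$ and the $a_i$ are real, with $a_1^2+a_2^2=a_3^2+a_4^2=1$. We call $\Pi$ {\it isotropic} if all $a_i=1/\sqrt2$. The Bianchi identity gives
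\begin{equation}\label{e-T}
T(\Pi):=T(z,w)=\sum_{i=1}^2\sum_{j=3}^4a_i^2a_j^2\,T_{ijij}-2a_1a_2a_3a_4\,T_{1234}.
\end{equation}
For a symmetric bilinear form $h$, put
\begin{equation}\label{e-tr}
\tr_\Pi h:=h(z,\bar z)+h(w,\bar w)=\sum_{i=1}^4a_i^2h_{ii}=\sum_{i=1}^2\sum_{j=3}^4a_i^2a_j^2\,(h_{ii}+h_{jj}).
\end{equation}
The Kulkarni--Nomizu product $(h\wedge g)_{ijkl}=h_{ik}\delta_{jl}+h_{jl}\delta_{ik}-h_{il}\delta_{jk}-h_{jk}\delta_{il}$ satisfies
\begin{equation}\label{e-KN}
(h\wedge g)(\Pi)=\tr_\Pi h,\qquad Ric_{h\wedge g}=(n-2)h+(\tr h)g.
\end{equation}

We regard a symmetric cubic form $\sigma$ also as an $E$-valued bilinear form, with trace $H=\sum_i\sigma(e_i,e_i)$. It defines the algebraic curvature tensor $(G_\sigma)_{ijkl}=\sum_m(\sigma_{ikm}\sigma_{jlm}-\sigma_{ilm}\sigma_{jkm})$, for which
\begin{equation}\label{e-G}
G_\sigma(u,v)=\langle\sigma(u,\bar u),\sigma(v,\bar v)\rangle-|\sigma(u,\bar v)|^2.
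\end{equation}

We now state the global results that we quote. For an orthonormal four-frame in a Riemannian manifold, let
\begin{equation*}
I_{\lambda,\mu}=R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}-2\lambda\mu R_{1234}.
\end{equation*}

\begin{theorem}[\cite{BS,BS2,MM}]\label{t-BS}
Let $M^n$, $n\geq4$, be a closed simply connected Riemannian manifold, and let $\Lambda$ be either $[-1,1]^2$ or $\{(1,1)\}$.

(i) The condition that $I_{\lambda,\mu}\geq0$ for all four-frames and all $(\lambda,\mu)\in\Lambda$ is preserved by the Ricci flow. If it holds, then at each positive time and for each $(\lambda,\mu)\in\Lambda$, the set of four-frames with $I_{\lambda,\mu}=0$ is invariant under parallel transport.

(ii) Suppose that $I_{\lambda,\mu}>0$ for all four-frames and all $(\lambda,\mu)\in\Lambda$. Then $M$ is diffeomorphic to ${\mathbb S}^n$ if $\Lambda=[-1,1]^2$, and homeomorphic to ${\mathbb S}^n$ if $\Lambda=\{(1,1)\}$.
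\end{theorem}

For (i), see \cite[Sections 2--4]{BS} and \cite[Propositions 8 and 9]{BS2}. For (ii), see \cite[Theorem 3]{BS} and \cite{MM}. The proofs in \cite{SS} rest on all of these results as well. The following consequence is standard (compare \cite{Se}).

\begin{corollary}\label{c-sphere}
Let $M^n$, $n\geq4$, be closed and simply connected. Suppose that $R(\Pi)\geq0$ for all planes at all points, and $R(\Pi)>0$ for all planes at some point $x_0$. Then $M$ is diffeomorphic to ${\mathbb S}^n$. If this is assumed only for isotropic planes, then $M$ is homeomorphic to ${\mathbb S}^n$.
\end{corollary}

\noindent\textbf{Proof:} By \eqref{e-T}, $I_{\lambda,\mu}=(1+\lambda^2)(1+\mu^2)R(\Pi)$ when $a_2=\mu a_1$ and $a_4=\lambda a_3$. Run the Ricci flow for a time so short that positivity persists at $x_0$. By Theorem \ref{t-BS}(i), we still have $I_{\lambda,\mu}\geq0$, and any frame with $I_{\lambda,\mu}=0$ could be transported to such a frame at $x_0$. Hence there is none, and (ii) applies.
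\hfill Q.E.D.

\section{Some algebraic estimates}

Given a symmetric cubic form $\sigma$, put $\nu=H/(n+2)$ and write
\begin{equation*}
\sigma_{ijk}=\so_{ijk}+\nu_i\delta_{jk}+\nu_j\delta_{ki}+\nu_k\delta_{ij}.
\end{equation*}
Then $\so$ is symmetric and trace-free.

\begin{lemma}\label{l-split}
We have $G_\sigma=G_{\so}+h_0\wedge g$ for a symmetric bilinear form $h_0$ with $2\tr h_0=\frac{|H|^2}{n+2}$.
\end{lemma}

\noindent\textbf{Proof:} Take $h_0=\so(\nu,\cdot,\cdot)+\nu\otimes\nu+\frac12|\nu|^2g$, so that $2\tr h_0=(n+2)|\nu|^2$. For orthonormal $e_1,e_2$,
\begin{equation*}
\sigma(e_i,e_i)=\so(e_i,e_i)+2\nu_ie_i+\nu,\qquad\sigma(e_1,e_2)=\so(e_1,e_2)+\nu_1e_2+\nu_2e_1.
\end{equation*}
Substitute into \eqref{e-G}. The expression $2\nu_1\so_{122}+2\nu_2\so_{112}$ occurs in both terms and cancels, leaving
\begin{equation*}
(G_\sigma-G_{\so})(e_1,e_2)=\so(\nu,e_1,e_1)+\so(\nu,e_2,e_2)+\nu_1^2+\nu_2^2+|\nu|^2=(h_0\wedge g)(e_1,e_2).
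\end{equation*}
Since sectional curvatures determine an algebraic curvature tensor, the lemma follows.
\hfill Q.E.D.

\begin{lemma}\label{l-D}
Let $D$ be either $-G_{\so}$ or an algebraic curvature tensor with nonnegative sectional curvature. Then $Ric_D\geq0$, and $\tr_\Pi Ric_D-2D(\Pi)\geq0$ for every plane $\Pi$.
\end{lemma}

\noindent\textbf{Proof:} First let $D=-G_{\so}$. In any unitary basis $\sum_j\so(u_j,\bar u_j)=0$, so \eqref{e-G} gives, for each $p$,
\begin{equation*}
\sum_{i\leq p<j}D(u_i,u_j)=\sum_{i\leq p<j}|\so(u_i,\bar u_j)|^2+\Big|\sum_{i\leq p}\so(u_i,\bar u_i)\Big|^2\geq0.
\end{equation*}
The case $p=1$ is the first assertion. The case $p=2$, with $u_1=z$ and $u_2=w$, is the second.

Now let $D$ have nonnegative sectional curvature, so that $Ric_D\geq0$. Expanding the inequalities $D(e_1+e_3,e_2\pm e_4)+D(e_1-e_3,e_2\mp e_4)\geq0$ gives
\begin{equation*}
2|D_{1234}-D_{1423}|\leq D_{1212}+D_{3434}+D_{1414}+D_{2323}.
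\end{equation*}
Exchanging $e_3$ and $e_4$ gives the corresponding bound for $2|D_{1234}-D_{1342}|$. Since $D_{1423}+D_{1342}=-D_{1234}$, adding the two yields Berger's inequality
\begin{equation}\label{e-Berger}
6|D_{1234}|\leq2(D_{1212}+D_{3434})+\sum_{i=1}^2\sum_{j=3}^4D_{ijij}.
\end{equation}
Put $m=|a_1a_2a_3a_4|$. Use \eqref{e-T} and \eqref{e-tr}, and discard the sectional curvatures with an index above $4$:
\begin{equation*}
\tr_\Pi Ric_D-2D(\Pi)\geq D_{1212}+D_{3434}+\sum_{i=1}^2\sum_{j=3}^4\left[a_i^2(1-a_j^2)+a_j^2(1-a_i^2)\right]D_{ijij}-4m|D_{1234}|.
\end{equation*}
By the arithmetic--geometric mean inequality, $1\geq4m$ and each bracket is at least $2m$. By \eqref{e-Berger}, the right side is therefore at least $(12m-4m)|D_{1234}|\geq0$.
\hfill Q.E.D.

\vspace{.1in}

These two lemmas give the inequality behind Theorem A.

\begin{proposition}\label{p-A}
Let $R=K+G_\sigma$, where $K$ is an algebraic curvature tensor on $E$ with sectional curvature at most $\kappa\in{\mathbb R}$. Then for every plane $\Pi$,
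\begin{equation}\label{e-main}
2(n-2)R(\Pi)\geq2\tr_\Pi Ric_R+(n-4)S_R-(n-2)(n-3)\left(n\kappa+\frac{|H|^2}{n+2}\right).
\end{equation}
\end{proposition}

\noindent\textbf{Proof:} Put $h=h_0+\frac\kappa2g$. By Lemma \ref{l-split},
\begin{equation*}
R=h\wedge g-D_1-D_2,\qquad D_1=\tfrac\kappa2\,g\wedge g-K,\qquad D_2=-G_{\so},\qquad 2\tr h=n\kappa+\frac{|H|^2}{n+2},
\end{equation*}
and $D_1$ has nonnegative sectional curvature. Consider the linear functional
\begin{equation*}
\Phi(T)=(n-2)\big[\tr_\Pi Ric_T-2T(\Pi)\big]+(n-4)\big[S_T-\tr_\Pi Ric_T\big].
\end{equation*}
The second bracket is the trace of $Ric_T$ over the Hermitian orthogonal complement of $\Pi$. By Lemma \ref{l-D}, both brackets are thus nonnegative for $D_1$ and $D_2$. For $T=h\wedge g$, formula \eqref{e-KN} shows that they equal
\begin{equation*}
(n-4)\tr_\Pi h+2\tr h\qquad\text{and}\qquad(n-2)(2\tr h-\tr_\Pi h).
\end{equation*}
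So $\tr_\Pi h$ cancels, and $\Phi(R)\leq\Phi(h\wedge g)=2(n-2)(n-3)\tr h$. This is \eqref{e-main}.
\hfill Q.E.D.

\vspace{.1in}

The rest of this section is needed only for Theorems B and C. Since $\so$ is orthogonal to $\sigma-\so$, we have in every dimension $n\geq1$ the inequality mentioned in the introduction:
\begin{equation}\label{e-Chen}
|\sigma|^2\geq|\sigma-\so|^2=\langle\sigma,\sigma-\so\rangle=3\langle H,\nu\rangle=\frac{3}{n+2}|H|^2.
\end{equation}

\begin{proposition}\label{p-BC}
Let $R$ be as in Proposition \ref{p-A}, let $\Pi$ be isotropic, and let $V=\mathrm{span}\{e_1,\dots,e_4\}$. Then
\begin{align}
6R(\Pi)&\geq S_R-(n-3)(n+2)\kappa-\eta(n)|H|^2,\label{e-pB}\\
6R(\Pi)&\geq\tr_VRic_R-(4n-10)\kappa-\frac{n-3}{3n-8}|H|^2.\label{e-pC}
\end{align}
\end{proposition}

\noindent\textbf{Proof:} It suffices to treat $K$ and $G=G_\sigma$ separately and add the results. For $D=\frac\kappa2g\wedge g-K$, formulas \eqref{e-T} and \eqref{e-Berger} give
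\begin{equation*}
6D(\Pi)\leq D_{1212}+D_{3434}+2\sum_{i=1}^2\sum_{j=3}^4D_{ijij}\leq\tr_VRic_D\leq S_D.
\end{equation*}
Hence $6K(\Pi)\geq S_K-(n-3)(n+2)\kappa$ and $6K(\Pi)\geq\tr_VRic_K-(4n-10)\kappa$.

We turn to $G$. For subspaces $P_1,P_2,P_3$, complexified if real, let $[P_1,P_2,P_3]$ be the sum of $|\sigma(v_1,v_2,v_3)|^2$ as each $v_i$ runs through a unitary basis of $P_i$. This is symmetric in the three slots and additive under orthogonal sums. Put $U=V^\perp\subset E$, $\tau=\sum_{i=1}^4\sigma(e_i,e_i)$, and
\begin{equation*}
s_0=[V,V,V],\qquad s_1=[V,V,U],\qquad s_2=[V,U,U],\qquad s_3=[U,U,U].
\end{equation*}
Expanding along the orthogonal sum $V\otimes{\mathbb C}=\Pi\oplus\bar\Pi$ gives $s_0\geq3[\Pi,\bar\Pi,V]$ and $s_1\geq2[\Pi,\bar\Pi,U]$. Since $\sigma(z,\bar z)+\sigma(w,\bar w)=\tau/2$, formula \eqref{e-G} reads $2G(\Pi)=\frac14|\tau|^2-[\Pi,\bar\Pi,E]$. Therefore
\begin{equation}\label{e-key}
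6G(\Pi)\geq\tfrac34|\tau|^2-s_0-\tfrac32s_1.
\end{equation}
Now $S_G=|H|^2-s_0-3s_1-3s_2-s_3$ and $\tr_VRic_G=\langle H,\tau\rangle-s_0-2s_1-s_2$, so
\begin{align}
6G(\Pi)-S_G&\geq\tfrac34|\tau|^2+\tfrac32s_1+3s_2+s_3-|H|^2,\label{e-GB}\\
6G(\Pi)-\tr_VRic_G&\geq\tfrac34|\tau|^2+\tfrac12s_1+s_2-\langle H,\tau\rangle.\label{e-GC}
\end{align}
If $n=4$, then $\tau=H$ and both right sides equal $-\frac14|H|^2$, as required.

Let $n\geq5$, and denote components in $V$ and $U$ by one and two primes. The Cauchy--Schwarz inequality, and \eqref{e-Chen} for the restriction of $\sigma$ to $U$, give
\begin{equation*}
s_1\geq\frac{|\tau''|^2}{4},\qquad s_2\geq\frac{|H'-\tau'|^2}{n-4},\qquad s_3\geq\frac{3|H''-\tau''|^2}{n-2}.
\end{equation*}
We use $\frac{|x|^2}{p}+\frac{|y|^2}{q}\geq\frac{|x+y|^2}{p+q}$ for $p,q>0$. The right side of \eqref{e-GB} is at least
\begin{multline*}
\frac34|\tau'|^2+\frac{3|H'-\tau'|^2}{n-4}+\frac98|\tau''|^2+\frac{3|H''-\tau''|^2}{n-2}-|H|^2\\
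\geq\frac3n|H'|^2+\frac{9}{3n+2}|H''|^2-|H|^2\geq-\eta(n)|H|^2.
\end{multline*}
The right side of \eqref{e-GC} is at least
\begin{equation*}
\frac34\Big|\tau'-\frac23H'\Big|^2+\frac{|H'-\tau'|^2}{n-4}-\frac13|H'|^2+\frac78|\tau''|^2-\langle H'',\tau''\rangle\geq-\frac{n-3}{3n-8}|H'|^2-\frac27|H''|^2.
\end{equation*}
Since $\frac27\leq\frac{n-3}{3n-8}$ for $n\geq5$, the proof is complete.
\hfill Q.E.D.

\section{Sphere theorems for Lagrangian submanifolds in K\"ahler manifolds}

Let $M^n\subset N^{2n}$ be Lagrangian, and put $\sigma(X,Y,Z)=\langle{\bf B}(X,Y),JZ\rangle$ for tangent vectors $X,Y,Z$. Differentiating $\langle Y,JZ\rangle=0$ along $X$ gives $\sigma(X,Y,Z)=\sigma(X,Z,Y)$, so $\sigma$ is symmetric. We have ${\bf B}=J\sigma$ and $|{\bf H}|=|H|$, and the Gauss equation on $E=T_xM$ is $R=K+G_\sigma$. The remaining hypothesis of Propositions \ref{p-A} and \ref{p-BC} is the following bound from \cite{SS}. We include its proof, a classical polarization (cf.\ \cite{YK}).

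\begin{lemma}\label{l-K}
For orthonormal $X,Y\in T_xM$ we have $K(X,Y)\leq\kappa$, where $\kappa$ is given by \eqref{e-kappa}.
\end{lemma}

\noindent\textbf{Proof:} Write $Q(X)=K(X,JX,X,JX)$. The K\"ahler symmetries and the Bianchi identity give $K(Y,JX,\cdot,\cdot)=K(X,JY,\cdot,\cdot)$ and $K(X,JX,Y,JY)=K(X,Y)+K(X,JY)$. Hence, for all $X,Y\in T_xN$,
\begin{equation*}
Q(X+Y)+Q(X-Y)=2Q(X)+2Q(Y)+4K(X,Y)+12K(X,JY).
\end{equation*}
Subtract this from three times the same identity for the pair $X,JY$:
\begin{equation*}
32K(X,Y)=3Q(X+JY)+3Q(X-JY)-Q(X+Y)-Q(X-Y)-4Q(X)-4Q(Y).
\end{equation*}
For orthonormal $X,Y\in T_xM$ we have $|X\pm JY|^4=|X\pm Y|^4=4$. The right side is then at most $24\tilde K_{\max}-16\tilde K_{\min}=32\kappa$.
\hfill Q.E.D.

\vspace{.1in}

\noindent\textbf{Proof of Theorem A:} Put $\rho=\frac12Ric^{[2]}_{\min}$. Averaging over pairs of basis vectors gives $R_M\geq n\rho$, and \eqref{e-tr} gives $\tr_\Pi Ric\geq2\rho$. Since $4+n(n-4)=(n-2)^2$, Proposition \ref{p-A} yields
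\begin{equation*}
2R(\Pi)\geq(n-2)\rho-(n-3)\left(n\kappa+\frac{|{\bf H}|^2}{n+2}\right)
\end{equation*}
for every plane $\Pi$. By \eqref{e-A}, the right side is nonnegative everywhere and positive somewhere. Corollary \ref{c-sphere} completes the proof.
\hfill Q.E.D.

\vspace{.1in}

\noindent\textbf{Proof of Theorems B and C:} Combine \eqref{e-B} with \eqref{e-pB}, or \eqref{e-C} with \eqref{e-pC} and $\tr_VRic\geq Ric^{[4]}_{\min}$. In either case $R(\Pi)\geq0$ for all isotropic planes, and $R(\Pi)>0$ for all isotropic planes at some point. Corollary \ref{c-sphere} applies again.
\hfill Q.E.D.

\begin{remark}
The proof of Theorem A uses \eqref{e-A} only through the weaker condition
\begin{equation*}
2Ric^{[2]}_{\min}+(n-4)R_M\geq(n-2)(n-3)\left(n\kappa+\frac{|{\bf H}|^2}{n+2}\right).
\end{equation*}
The Whitney sphere in ${\mathbb C}^n$ has $\so=0$, hence $Ric=(n-2)\nu\otimes\nu+n|\nu|^2g$. It satisfies this condition in every dimension, with excess $2(n-2)|\nu|^2$, whereas it violates \eqref{e-A} for $n>6$.
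\end{remark}

\section{Sphere theorems for Legendrian submanifolds in Sasaki space forms}

Let $N^{2n+1}(c)$ be a Sasaki space form with structure tensor $\phi$, Reeb field $\xi$ and $\phi$-sectional curvature $c$. We use the following standard facts (\cite{YK}). The tensor $\phi$ is skew-symmetric and restricts to an isometry of $\xi^\perp$, and
\begin{equation*}
\overline\nabla_X\xi=-\phi X,\qquad(\overline\nabla_X\phi)Y=\langle X,Y\rangle\xi-\langle Y,\xi\rangle X.
\end{equation*}
Moreover, $K(X,Y)=\frac{c+3}{4}$ for orthonormal $X,Y\perp\xi$ with $Y\perp\phi X$. A submanifold $M^n$ is {\it Legendrian} if $\xi$ is normal to it.

\begin{theorem}[\cite{SS}]
Theorems A, B and C hold for closed simply connected Legendrian submanifolds $M^n$, $n\geq4$, of $N^{2n+1}(c)$, with $\kappa=\frac{c+3}{4}$.
\end{theorem}

\noindent\textbf{Proof:} For tangent $X,Y$ we have $\langle{\bf B}(X,Y),\xi\rangle=\langle Y,\phi X\rangle$. One side is symmetric and the other is skew, so both vanish. Thus ${\bf B}$ takes values in $\phi(TM)$, and $K$ has sectional curvature $\kappa$ on $TM$. Differentiating $\langle Y,\phi Z\rangle=0$ shows that $\sigma(X,Y,Z)=\langle{\bf B}(X,Y),\phi Z\rangle$ is symmetric. Hence $R=K+G_\sigma$ and $|{\bf H}|=|H|$, and the proofs of Theorems A, B and C apply unchanged.
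\hfill Q.E.D.

\end{document}
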